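\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Falconer type functions in many variables:\\ the optimal threshold in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
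\maketitle

\begin{abstract}
Let $f$ be a real polynomial of degree $d\ge 2$ and let $\alpha>1/d$. Suppose that the leading form of $f$ has large rank, in terms of $d$ and $\alpha$, modulo the monomials divisible by a square. We prove that $f(A,\ldots,A)$ contains an interval for every compact set $A\subset\RR$ with $\dim_H(A)\ge\alpha$. The number $1/d$ cannot be lowered for any $f$ with rational coefficients. The theorem extends to analytic functions under a condition on the derivatives of order $d$. In particular, the dimension required by a generic analytic function tends to $0$ as the number of variables grows, whereas the known curvature conditions stop at $1/2$. The proof combines a theorem of Orponen, de Saxc\'e and Shmerkin with an entropy argument and Mann's theorem on sums of sets of integers.
\end{abstract}

\section{Introduction}

Over a finite field $\mathbb{F}_q$, one asks how large a set $A$ has to be before a given polynomial takes a positive proportion of all values on $A\times\cdots\times A$. Tao \cite{Tao} studied this question for general polynomials in two variables. Pham, Vinh and de Zeeuw \cite{PVZ} showed that, over a prime field, $q^{2/3}$ elements suffice for all non-degenerate quadratic polynomials in three variables. Adding variables tends to lower the exponent. However, when $q$ is a square, the exponent cannot go below $1/2$ for a polynomial defined over the subfield of order $q^{1/2}$.

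Koh, Pham and Shen \cite{KPS} introduced the following continuous version of the problem. We denote Hausdorff dimension by $\dim_H$ and Lebesgue measure by $|\cdot|$.

\begin{definition}
A function $f$ of $l$ real variables is a Falconer type function with the threshold $\epsilon$ if $|f(A,\ldots,A)|>0$ whenever $A$ is compact, $f$ is defined on $A^l$, and $\dim_H(A)\ge 1-\epsilon$. We write $\alpha(f)$ for the infimum of $1-\epsilon$ over all such $\epsilon$, and put $\alpha(f)=1$ if there is none.
\end{definition}

It is proved in \cite{KPS} that $\alpha(f)\le 2/3$ for quadratic polynomials that involve all of $x,y,z$ and are not of the form $g(h(x)+k(y)+l(z))$. M.-Q. Pham \cite{Pham} extended this to analytic functions. In more variables, the results for general families rest on the Phong--Stein curvature condition. They begin with Eswarathasan, Iosevich and Taylor \cite{EIT}, and the most recent bound, stated by Li, Pham, Pham and Shen \cite{LPPS} on the basis of \cite{Pham}, is
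\[
\alpha(f)\le \frac12+\frac1{2l}.
\]
Related conditions give non-empty interior \cite{GIT}. The proof of Falconer's distance conjecture announced in \cite{OAI} gives $\alpha(f)=1/2$ for $f=(x-y)^2+(z-t)^2$.

None of these bounds is smaller than $1/2$. This is unavoidable, since curvature is a condition on second derivatives and quadratic polynomials with integer coefficients have $\alpha(f)\geq 1/2$. On the other hand, the real line has no Borel subrings of intermediate dimension \cite{EM}, and smaller values of $\alpha(f)$ are known for particular functions, notably long sums of products in separate variables \cite{Bo,OSS}. To our knowledge, no condition on a general function was known to give $\alpha(f)<1/2$.

In this paper we give such a condition, one for each order of differentiation, and we show that the resulting threshold is optimal. It uses the following variant of Schmidt's rank \cite{Sch}. Similar notions appear in \cite{Zhao,Karam}.

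\begin{definition}
The off-diagonal rank of a real form $Q$ of degree $d\ge2$ is the least $R$ such that
\[
Q=G_1H_1+\cdots+G_RH_R+Q',
\]
where the $G_j,H_j$ are real forms of positive degree and every monomial of $Q'$ is divisible by the square of a variable.
\end{definition}

Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $d\ge 2$ and $1/d<\alpha\le 1$. There is $R=R(d,\alpha)$ with the following property. Let $I$ be an open interval and let $f$ be real analytic on $I^l$. Suppose that, for some $t\in I$, the form of degree $d$ in the Taylor expansion of $f$ at $(t,\ldots,t)$ has off-diagonal rank at least $R$. Then $f(A,\ldots,A)$ contains an interval for every compact set $A\subset I$ with $\dim_H(A)\ge\alpha$.
\end{theorem}

For a polynomial of degree $d$, the hypothesis concerns only the leading form. Here are three examples.

\begin{corollary}\label{examples}
Let $d\ge2$, let $1/d<\alpha\le1$, and let $n$ be large in terms of $d$ and $\alpha$. If $A\subset\RR$ is compact and $\dim_H(A)\ge\alpha$, then each of the following quantities takes all values in some interval:
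\begin{enumerate}
\item the trace of $X^d$, where $X$ is an $n\times n$ matrix with entries in $A$;
\item the sum of the principal $d\times d$ minors of such a matrix;
\item $\sum_{k=1}^n(x_{k1}+\cdots+x_{kd})^d$, where all $x_{ka}\in A$.
\end{enumerate}
\end{corollary}

The number $1/d$ is optimal, by a familiar lattice example (compare \cite{Mathe}). For $0<\beta<1$ and a rapidly increasing sequence of integers $q_i$, the compact set
\begin{equation}\label{lattice}
A=\left\{x\in[0,1]\colon \operatorname{dist}(x,q_i^{-1}\ZZ)\le q_i^{-1/\beta}\text{ for all } i\right\}
\end{equation}
has dimension $\beta$ \cite[Theorem 8.15]{Fal}. If $f$ has degree $d$ and rational coefficients, then $f(A,\ldots,A)$ is covered by $O(q_i^d)$ intervals of length $O(q_i^{-1/\beta})$. It is therefore a null set when $\beta<1/d$. Thus $\alpha(f)\ge 1/d$ for every such polynomial, and Theorem \ref{main} shows that
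\[
\alpha(f)\to \frac1d\quad\text{as the off-diagonal rank of the leading form tends to infinity.}
\]

Theorem \ref{main} can be seen as a fractal counterpart of Birch's theorem on forms in many variables \cite{Birch}. Birch's hypothesis of a small singular locus would not be enough here. The form $f=x_1^d+\cdots+x_l^d$ is non-singular, but $\alpha(f)=1$, as one sees by taking the $d$-th roots of the elements of $1+A$, with $A$ as in \eqref{lattice}. Its off-diagonal rank is $0$.

We deduce Theorem \ref{main} from a Fourier estimate in which the variables may range over different sets. Write $e(t)=e^{2\pi it}$ and $[m]=\{1,\ldots,m\}$. A compactly supported probability measure $\mu$ on $\RR$ is \emph{$s$-Frostman} if $\mu([x-r,x+r])\le Cr^s$ for some $C$ and all $x$ and $r$. Divide the variables into $d$ groups $x^1,\ldots,x^{d-1}\in\RR^m$ and $x^d\in\RR^n$, and consider the $m^{d-1}\times n$ matrix
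\[
\cM_f(x)=\left(\frac{\partial^d f(x)}{\partial x^1_{i_1}\cdots\partial x^{d-1}_{i_{d-1}}\,\partial x^d_k}\right)_{i\in[m]^{d-1},\ k\in[n]}.
\]
For $d=2$ this is the mixed Hessian.

\begin{theorem}\label{fourier}
Let $d\ge2$, let $s_1,\ldots,s_d\in(0,1]$ satisfy $s_1+\cdots+s_d>1$, and let $K\ge1$. There is $R=R(s_1,\ldots,s_d,K)$ with the following property. Let $f$ be real valued and smooth near a point $x_0$, and suppose that
\[
\operatorname{rank}\cM_f(x_0)\ge R\,m^{d-2}.
\]
Then there is a neighborhood $U$ of $x_0$ such that
\[
\left|\int e(\lambda f(x))\,d\mu(x)\right|\le C_{f,\mu}|\lambda|^{-K},\qquad |\lambda|\ge1,
\]
for every measure $\mu$ supported in $U$ which is a product of measures on $\RR$, those in the group $x^a$ being $s_a$-Frostman.
\end{theorem}

In particular, the image of $\mu$ under $f$ has a density with any prescribed number of continuous derivatives, once $R$ is large enough.

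\begin{corollary}\label{sets}
Let $d\ge2$ and $1/d<\alpha\le1$. There is $R=R(d,\alpha)$ with the following property. Let $f$ be real analytic on an open box in $\RR^l$, where $l=(d-1)m+n$, and suppose that $\cM_f$ has rank at least $Rm^{d-2}$ at one point. If $A_1,\ldots,A_l$ are compact sets of dimension at least $\alpha$ whose product lies in the box, then $f(A_1,\ldots,A_l)$ contains an interval.
\end{corollary}

If $m\ge R$ and $n\ge m^{d-1}$, the hypothesis follows from the non-vanishing of one determinant, whose entries are distinct Taylor coefficients of $f$. It therefore holds for a generic polynomial of degree $d$ in sufficiently many variables. Since $d$ is arbitrary, it also follows that for each $\alpha>0$, a generic analytic function of sufficiently many variables satisfies $\alpha(f)\le\alpha$.

The new cases of these results are those with $d\ge3$. The closest earlier result, and our main tool, is the theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS}, which confirmed a suggestion of Bourgain \cite{Bo}. It treats the single monomial $x_1\cdots x_d$ and gives Fourier decay with a small exponent. For a sum of monomials in separate variables these exponents add up, but for a general function there is no such independence.

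In Section \ref{sec2} we recover independence for multilinear forms by an entropy argument. In Section \ref{sec3} we pass to smooth functions. This requires scales, one for each group of variables, at which all the measures are spread out and whose product matches the frequency. Mann's theorem provides them. In Section \ref{sec4} we connect the two notions of rank.

\section{A special case of Theorem \ref{fourier}}\label{sec2}

In this section we treat multilinear phases at a single scale. Fix $\sigma_1,\ldots,\sigma_d\in(0,1]$ with $\sigma_1+\cdots+\sigma_d>1$. For $0<\Delta<1$, we call a measure $\nu$ on $\RR$ \emph{$(\sigma,\eps,\Delta)$-Frostman} if
\[
\nu([x-r,x+r])\le\Delta^{-\eps}r^{\sigma}\qquad\text{for all }x\in\RR,\ \Delta\le r\le1.
\]

\begin{theorem}[Orponen, de Saxc\'e, Shmerkin \cite{OSS}]\label{oss}
There is $\tau=\tau(\sigma_1,\ldots,\sigma_d)\in(0,1)$ such that the following holds for each $C\ge1$ and all sufficiently small $\Delta$. If $\nu_a$ is a $(\sigma_a,\tau,\Delta)$-Frostman probability measure on $[-C,C]$ for each $a\le d$, then
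\[
\left|\int e(x_1\cdots x_d/\Delta)\,d\nu_1(x_1)\cdots d\nu_d(x_d)\right|\le\Delta^{\tau}.
\]
\end{theorem}

This is the single-scale form of the main theorem of \cite{OSS}. There the measures live on $[-1,1]$, and their $\sigma_a$-energies at scale $\Delta$ are assumed to be at most a small power of $1/\Delta$. Our hypothesis implies this bound, and a dilation handles $[-C,C]$, after decreasing $\tau$.

Put $N=\lceil12/\tau\rceil$ and $\cU=\{0,1/N,\ldots,1\}$. We use Theorem \ref{oss} in the following form.

\begin{lemma}\label{spectrum}
For $a<d$, let $\omega_a$ be a $(\sigma_a,\tau,\Delta)$-Frostman probability measure on $[-1,1]$. Suppose that the function
\[
\varphi(v)=\int e(vh_1\cdots h_{d-1}/\Delta)\,d\omega_1(h_1)\cdots d\omega_{d-1}(h_{d-1})
\]
is non-negative. If $\Delta$ is small enough, then $\Lambda=\{v\in[-C,C]\colon \varphi(v)\ge\Delta^{\tau/2}\}$ is covered by sets $\Lambda_u$, $u\in\cU$, where $\Lambda_u$ is a union of at most $\Delta^{\tau/3-\sigma_du}$ intervals of length $\Delta^u$.
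\end{lemma}

\begin{proof}
Consider the covers of $\Lambda$ by dyadic intervals $J$ with $\Delta\le|J|\le1$. Suppose that $\sum|J|^{\sigma_d}\ge\Delta^{\tau/2}$ for all of them. By the dyadic form of Frostman's lemma, there is a probability measure $\nu$ on $\Lambda$ such that $\nu(J)\le\Delta^{-\tau/2}|J|^{\sigma_d}$ for all these intervals. It is $(\sigma_d,\tau,\Delta)$-Frostman, and $\int\varphi\,d\nu\ge\Delta^{\tau/2}$. This contradicts Theorem \ref{oss}.

Hence some cover has $\sum|J|^{\sigma_d}<\Delta^{\tau/2}$. For $u\in\cU$, at most $\Delta^{\tau/2-\sigma_d(u+1/N)}\le\Delta^{\tau/3-\sigma_du}$ of its intervals satisfy $\Delta^{u+1/N}<|J|\le\Delta^u$. Enlarging them to length $\Delta^u$ gives $\Lambda_u$.
\end{proof}

For a $d$-linear form $T$, the matrix $\cM_T$ is constant and its entries are the coefficients of $T$. In the next statement it is important that $\eps$ does not depend on $K$.

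\begin{proposition}\label{multi}
Let $\eps=\tau/12$. For each $K\ge1$ there is $R=R(\sigma_1,\ldots,\sigma_d,K)$ with the following property. Let $T$ be a $d$-linear form on $\RR^{m_1}\times\cdots\times\RR^{m_d}$, where $m_1,\ldots,m_{d-1}\le m$. Suppose that its coefficients are bounded by $C$, and that $\cM_T$ has a minor of order at least $Rm^{d-2}$ whose absolute value is at least $1/C$. Let $\nu$ be a product of probability measures on $[0,1]$, those in the $a$-th group being $(\sigma_a,\eps,\Delta)$-Frostman. Let $g_1,\ldots,g_d$ be Borel functions bounded by $1$, with $g_a$ independent of $x^a$. Then
\[
\left|\int e(T(x)/\Delta)\,g_1(x)\cdots g_d(x)\,d\nu(x)\right|\le\Delta^K,
\]
provided that $\Delta$ is small enough in terms of the $\sigma_a$, the $m_a$, $K$ and $C$.
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_d$, $L=2^dK$, $M=2L+2$ and $p=\lceil25L/\tau\rceil$. The symbols $O(1)$ and $o(1)$ refer to $\Delta\to0$ and may depend on all the other parameters.

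\textbf{Step 1: differencing.} Let $\omega$ be the law of the difference of two independent samples of $\nu$. It is a product of measures on $[-1,1]$, which satisfy the same Frostman bounds and have non-negative Fourier transforms. Write $\omega=\omega'\times\omega''$, where $\omega'$ is the law of the first $d-1$ groups $h=(h^1,\ldots,h^{d-1})$ and $\omega''$ is the law of the last group $z$. Write
\[
T(h,z)=\sum_{i\in\cG_0}W_i(z)\,h^1_{i_1}\cdots h^{d-1}_{i_{d-1}},\qquad \cG_0=[m_1]\times\cdots\times[m_{d-1}].
\]
The linear forms $W_i$ are the rows of $\cM_T$. For a grid $\cG=I_1\times\cdots\times I_{d-1}\subset\cG_0$, define
\[
\psi_{\cG,z}(h)=e\Big(\Delta^{-1}\sum_{i\in\cG}W_i(z)\,h^1_{i_1}\cdots h^{d-1}_{i_{d-1}}\Big),\qquad b_\cG(z)=\int\psi_{\cG,z}\,d\omega'.
\]
Integrating first in $h^a$, we see that $b_\cG(z)$ is an average of products of numbers in $[0,1]$, with one factor for each element of $I_a$. Hence $b_\cG\ge0$, and $b_\cG$ can only increase when the grid shrinks.

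Apply the Cauchy--Schwarz inequality once in each group of variables. This removes the $g_a$ and shows that the $2^d$-th power of the quantity to be estimated is at most $\int b_{\cG_0}\,d\omega''$. Suppose, for a contradiction, that this integral exceeds $\Delta^L$. Then
\[
Z_0=\{z\in[-1,1]^{m_d}\colon b_{\cG_0}(z)\ge\Delta^L/2\}\quad\text{satisfies}\quad\omega''(Z_0)\ge\Delta^L/2.
\]

For $u\ge0$, let $[W_i]_u=\lfloor W_i/\Delta^u\rfloor$. For $\cC\subset\cG_0$, let $[W_\cC]_u$ be the vector $([W_i]_u)_{i\in\cC}$.

\textbf{Step 2: an upper bound for entropy.} Call a tuple $i(1),\ldots,i(p)\in\cG_0$ \emph{admissible} if, for each $a<d$, the entries $i(1)_a,\ldots,i(p)_a$ are distinct. Fix such a tuple. Let $\cG$ be the smallest grid containing it, and let $\cG^*=\cG\setminus\{i(1),\ldots,i(p)\}$.

Fix a value of $[W_{\cG^*}]_M$, and let $Q$ be the set of points of $Z_0$ at which it is taken. If $z_1,\ldots,z_\ell\in Q$ satisfy $b_\cG(z_j-z_{j'})\le\Delta^{2L}/8$ for $j\ne j'$, then
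\[
\frac{\ell^2\Delta^{2L}}4\le\Big(\sum_jb_\cG(z_j)\Big)^2\le\Big\|\sum_j\psi_{\cG,z_j}\Big\|_{L^2(\omega')}^2\le \ell+\frac{\ell^2\Delta^{2L}}8.
\]
Thus $\ell\le8\Delta^{-2L}$. Choose a maximal family of this kind. For each $z\in Q$ there is then a member $z_j$ with $b_\cG(z-z_j)>\Delta^{2L}/8$, and we assign the first one to $z$.

For $i\in\cG^*$ we have $|W_i(z-z_j)|\le\Delta^M$. The remaining $p$ monomials involve disjoint sets of variables, by admissibility. Therefore
\[
b_\cG(z-z_j)=\prod_{k=1}^p\varphi_k\big(W_{i(k)}(z-z_j)\big)+O(\Delta^{2L+1}),
\]
where each $\varphi_k$ is a function as in Lemma \ref{spectrum}, with values in $[0,1]$. The product is at least $\Delta^{2L}/16$, so at most $4L/\tau+o(1)\le p/2$ of its factors are smaller than $\Delta^{\tau/2}$. By Lemma \ref{spectrum}, there are a set $\cK\subset[p]$ with $|\cK|\ge p/2$ and numbers $u_k\in\cU$ such that
\[
W_{i(k)}(z)\in W_{i(k)}(z_j)+\Lambda_{k,u_k}\qquad(k\in\cK).
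\]
Here $\Lambda_{k,u}$ is the set that the lemma provides for $\varphi_k$. We call $(\cK,(u_k))$ the \emph{label} of $z$ for the given tuple.

The number of admissible tuples and the number of labels are $O(1)$. Hence there is a Borel set $Z_1\subset Z_0$, carrying a proportion of $\omega''(Z_0)$ that is bounded below, on which the label is constant for every admissible tuple. From now on, $z$ is distributed according to the normalized restriction of $\omega''$ to $Z_1$, and $H$ denotes Shannon entropy divided by $\log(1/\Delta)$.

Given $[W_{\cG^*}]_M$, there are at most $8\Delta^{-2L}$ choices for $z_j$. Given $z_j$ as well, $[W_{i(k)}]_{u_k}$ takes $O(\Delta^{\tau/3-\sigma u_k})$ values. Consequently, every admissible tuple satisfies
\begin{equation}\label{upper}
H\Big(\big([W_{i(k)}]_{u_k}\big)_{k\in\cK}\ \Big|\ [W_{\cG^*}]_M\Big)\le2L+\sum_{k\in\cK}\Big(\sigma u_k-\frac\tau3\Big)+o(1).
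\end{equation}

\textbf{Step 3: a lower bound for entropy.} Let $\cI\subset\cG_0$ be the set of rows of the given minor, so that $|\cI|\ge Rm^{d-2}$. Let $S\subset\cI$ and $u\in\cU$. By Laplace expansion, the rows in $S$ have a minor of order $|S|$ that is bounded away from zero. Fix the coordinates of $z$ outside its columns. Then a value of $[W_S]_u$ confines each of the other $|S|$ coordinates to an interval of length $O(\Delta^u)$. Each value is thus taken on a set of $\omega''$-measure $O(\Delta^{(\sigma u-\eps)|S|})$. Taking the normalization on $Z_1$ into account, we obtain
\begin{equation}\label{joint}
H([W_S]_u)\ge(\sigma u-\eps)|S|-L-o(1).
\end{equation}

Let $\cC\subset\cG_0$ satisfy $|\cC|\le dpm^{d-2}$. For $u\in\cU$, put
\[
S_u=\big\{i\in\cI\colon H\big([W_i]_u\,\big|\,[W_\cC]_M\big)<\sigma u-\tau/6\big\}.
\]
By subadditivity,
\[
H([W_{S_u}]_u)\le M|\cC|+(\sigma u-\tau/6)|S_u|+o(1).
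\]
Since $\eps=\tau/12$, comparison with \eqref{joint} gives $|S_u|\le(12/\tau)(M|\cC|+L+1)$. Call $i\in\cI$ \emph{bad for $\cC$} if it belongs to $\cC$ or to some $S_u$. The number of bad indices is at most $R_1m^{d-2}$, where $R_1$ depends only on $d$, $\tau$ and $K$. We take $R=2pR_1$.

Choose $i(1),\ldots,i(p)\in\cI$ independently and uniformly at random. Let
\[
\cC_k=\{j\in\cG_0\colon j_a=i(k')_a\text{ for some }a<d\text{ and some }k'\ne k\}.
\]
This set has at most $dpm^{d-2}$ elements and does not depend on $i(k)$. Hence $i(k)$ is bad for $\cC_k$ with probability at most $1/(2p)$, and we may fix a tuple in which this happens for no $k$.

The tuple is admissible, because $i(k)\notin\cC_k$ for all $k$. Moreover, $\cG\setminus\{i(k)\}\subset\cC_k$. So $[W_{\cC_k}]_M$ determines $[W_{\cG^*}]_M$, and it determines each $[W_{i(k')}]_{u_{k'}}$ with $k'\ne k$ up to $O(1)$ possibilities. By the chain rule, the left side of \eqref{upper} is at least
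\[
\sum_{k\in\cK}H\big([W_{i(k)}]_{u_k}\,\big|\,[W_{\cC_k}]_M\big)-o(1)\ge\sum_{k\in\cK}\Big(\sigma u_k-\frac\tau6\Big)-o(1).
\]
It follows that $|\cK|\tau/6\le2L+o(1)$. This is impossible for small $\Delta$, since $|\cK|\tau/6\ge p\tau/12\ge25L/12$.
\end{proof}

The random choice of the variables to condition on in Step 3 is in the spirit of correlation rounding \cite{RT}.

\section{Proof of Theorem \ref{fourier}}\label{sec3}

We will restrict the variables of the $a$-th group to intervals of length about $|\lambda|^{-\rho_a}$, where $\rho_1+\cdots+\rho_d$ is slightly less than $1$. On such a box the phase is essentially multilinear. The difficulty is that a Frostman measure may look like a point mass over a long range of scales, so the $\rho_a$ must be chosen with care. Following a standard practice (see \cite{KS}), we describe a measure by a Lipschitz function of the logarithm of the scale.

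Let $\cS_s$ be the set of non-decreasing $1$-Lipschitz functions $S\colon[0,1]\to\RR$ with $S(0)=0$ and $S(u)\ge su$ for all $u$. It is compact in the uniform norm.

Recall that the Schnirelmann density of a set $B$ of non-negative integers is $\inf_{x\ge1}|B\cap[1,x]|/x$, where $x$ runs over the integers and $|\cdot|$ denotes cardinality. Mann's theorem \cite{Mann} states that if $B$ and $B'$ contain $0$ and have densities $\beta$ and $\beta'$, then $B+B'$ has density at least $\min\{1,\beta+\beta'\}$.

\begin{lemma}\label{scales}
Let $s_1+\cdots+s_d>1$ and $S_a\in\cS_{s_a}$. There are points $\rho_a\in(0,1)$ such that $S_a'(\rho_a)$ exists and is positive for each $a$, and
\[
\sum_{a=1}^d\rho_a=1,\qquad\sum_{a=1}^dS_a'(\rho_a)>1.
\]
\end{lemma}

\begin{proof}
Choose a small $\gamma>0$ and then a large integer $P$, so that the numbers
\[
\beta_a=\frac{s_a-2\gamma}{1+\gamma}-\frac1P
\]
are positive, their sum is at least $1$, and $(1+\gamma)(1-1/P)>1$.

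By Lusin's theorem, there is a compact set $E_a\subset(0,1)$ on which $S_a'$ exists, is continuous and is at least $\gamma$, and which contains all of $\{S_a'\ge\gamma\}$ except for a set of measure at most $\gamma/(2d)$. The function
\[
u\mapsto\int_{E_a\cap[0,u]}S_a'-(s_a-2\gamma)u
\]
vanishes at $0$ and is at least $\gamma u-\gamma/(2d)$. So it attains its minimum on $[0,1]$ at a point $u_a\le1/(2d)$, and
\begin{equation}\label{rising}
\int_{E_a\cap[u_a,u_a+v]}S_a'\ge(s_a-2\gamma)v\qquad(0\le v\le1-u_a).
\end{equation}

For a large integer $q$, put $h=(1-\sum_au_a)/q$. For $0\le k<q$, let $\theta_{a,k}$ be the maximum of $S_a'$ on $E_a\cap[u_a+kh,u_a+(k+1)h]$, with $\theta_{a,k}=0$ if this set is empty. By \eqref{rising},
\[
\theta_{a,0}+\cdots+\theta_{a,k-1}\ge(s_a-2\gamma)k\qquad(1\le k\le q).
\]
Let $B_a$ consist of all integers that are at least $qP$, together with the integers
\[
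kP+j\quad\text{with}\quad 0\le k<q,\quad\theta_{a,k}>0,\quad0\le j\le\frac{\theta_{a,k}P}{1+\gamma}.
\]
Then $0\in B_a$, and for $1\le k\le q$ we have
\[
|B_a\cap[1,kP-1]|\ge\frac{(s_a-2\gamma)kP}{1+\gamma}-1\ge\beta_akP.
\]
In each block $\{kP,\ldots,kP+P-1\}$, the elements of $B_a$ form an initial segment. So the function $|B_a\cap[1,x]|-\beta_ax$ first increases and then decreases along the block. It follows that $B_a$ has Schnirelmann density at least $\beta_a$.

By Mann's theorem, $B_1+\cdots+B_d$ contains every positive integer. In particular,
\[
qP-1=\sum_a(k_aP+j_a)
\]
with $k_a$ and $j_a$ as in the definition of $B_a$. The sum of the $j_a$ is congruent to $-1$ modulo $P$ and is less than $dP$. Hence $\sum_aj_a\ge P-1$ and $q-d\le\sum_ak_a<q$. Let $\rho_a\in E_a$ be a point at which the maximum $\theta_{a,k_a}$ is attained. Then
\[
\Big|\sum_a\rho_a-1\Big|\le dh,\qquad\sum_aS_a'(\rho_a)\ge(1+\gamma)(1-1/P).
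\]
Now let $q\to\infty$ along a subsequence. Since $E_a$ is compact and $S_a'$ is continuous on it, the limit points have the required properties.
\end{proof}

We need a uniform version of this lemma. By a \emph{window} we mean a tuple $(\rho_1,\ldots,\rho_d,w,\sigma_1,\ldots,\sigma_d)$ with
\[
\rho_a>w>0,\qquad w+\sum_a\rho_a=1,\qquad\sigma_a\in(0,1],\qquad\sum_a\sigma_a>1.
\]
Let $\eps$ be the number attached to $\sigma_1,\ldots,\sigma_d$ in Proposition \ref{multi}. We say that the window \emph{fits} $(S_1,\ldots,S_d)$ if
\begin{equation}\label{fits}
S_a(\rho_a+uw)-S_a(\rho_a)>\sigma_auw-\eps w/2\qquad(0\le u\le1,\ 1\le a\le d).
\end{equation}
Every tuple in $\cS_{s_1}\times\cdots\times\cS_{s_d}$ is fitted by some window. Indeed, take the points given by Lemma \ref{scales}, let $\sigma_a$ be the derivatives there, and move each point to the left by $w/d$. Then \eqref{fits} holds for small $w$, by differentiability.

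Condition \eqref{fits} is open in the uniform norm, so a finite list of windows suffices for all tuples. Fix such a list. Let $\kappa$ be the reciprocal of an integer, with $\kappa\le\eps w/100$ for every window in the list, and let $\cN_a$ be a finite $\kappa$-net in $\cS_{s_a}$. All these objects depend only on $s_1,\ldots,s_d$.

For a small dyadic number $\delta$ and $u\in[0,1]$, let $D_u(x)$ be the dyadic interval that contains $x$ and has length in $[\delta^u,2\delta^u)$.

\begin{lemma}\label{types}
Let $\mu_0$ be an $s_a$-Frostman measure on $[0,1)$, and define $S_x(u)$ by $\mu_0(D_u(x))=\delta^{S_x(u)}$. For small $\delta$, there is a Borel partition of $[0,1)$ into a set $E_*$ and sets $E_S$, $S\in\cN_a$, such that $\mu_0(E_*)=O(\delta^{\kappa^2})$ and
\[
|S_x(u)-S(u)|\le5\kappa\qquad(x\in E_S,\ 0\le u\le1).
\]
\end{lemma}

\begin{proof}
The function $S_x$ is non-decreasing, $S_x(0)=0$, and $S_x(u)\ge s_au-o(1)$. Let $E_*$ consist of the points $x$ for which $\mu_0(D_1(x))=0$, or
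\[
S_x(u+\kappa)-S_x(u)>\kappa+\kappa^2\quad\text{for some }u\in\kappa\ZZ\cap[0,1).
\]
Each interval $D_u$ contains at most $2\delta^{-\kappa}$ intervals $D_{u+\kappa}$. Hence $\mu_0(E_*)\le2\kappa^{-1}\delta^{\kappa^2}$.

For $x\notin E_*$, let $\widetilde S$ be the piecewise linear function that agrees with $S_x$ on $\kappa\ZZ\cap[0,1]$. It is $(1+\kappa)$-Lipschitz and lies within $2\kappa$ of $S_x$. The function $\max\{\widetilde S(u)/(1+\kappa),s_au\}$ belongs to $\cS_{s_a}$ and lies within $\kappa$ of $\widetilde S$. We place $x$ in $E_S$ for the first $S\in\cN_a$ within $\kappa$ of this function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourier}]
For each window in the list, apply Proposition \ref{multi} with $K/w$ in place of $K$, and let $R'$ be the largest of the resulting constants. Put
\[
R=R'\prod_{a=1}^d|\cN_a|+K/\kappa^2.
\]
After a translation, we may take $U$ to be a small open box in the unit cube. We choose it so that $f$ is smooth on a neighborhood of $\overline U$, and so that every minor of $\cM_f$ that is non-zero at $x_0$ is bounded away from zero on this neighborhood. Let $|\lambda|$ be large, and let $\delta$ be the dyadic number with $1/2<\delta|\lambda|\le1$.

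\textbf{Step 1: choosing the variables.} Apply Lemma \ref{types} to each factor of $\mu$. This splits the integral into $O(1)$ terms, in each of which every coordinate is restricted either to a set $E_*$ or to a set $E_S$. In the first case we call the coordinate exceptional, and in the second we say that it has type $S$. A term with at least $K/\kappa^2$ exceptional coordinates is $O(\delta^K)$.

Consider any other term. Deleting a coordinate removes either one column or $m^{d-2}$ rows of $\cM_f(x_0)$. So after deleting the exceptional coordinates, the rank is at least $R'm^{d-2}\prod_a|\cN_a|$. The remaining matrix splits into at most $\prod_a|\cN_a|$ blocks according to the types, and one block has rank at least $R'm^{d-2}$. This block corresponds to types $S_1,\ldots,S_d$ and to a subset of the coordinates in each group. We keep these coordinates and freeze all the others. The estimates below are uniform in the frozen values.

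\textbf{Step 2: localization.} Choose a window from the list that fits $(S_1,\ldots,S_d)$. Split the range of each coordinate of the $a$-th group into the intervals $D_{\rho_a}$. Call their common length $r_a$, and define $\Delta$ by
\[
\Delta^{-1}=|\lambda|\,r_1\cdots r_d .
\]
Then $\Delta$ is comparable to $\delta^w$. On each of the resulting boxes, write $x^a=c^a+r_ay^a$, where $c$ is the lower corner and all entries of $y$ lie in $[0,1)$.

Let $\mu_0$ be the factor of $\mu$ for one coordinate of the $a$-th group, and let $J$ be the corresponding side of the box. We may assume that $\mu_0(J)>0$. Let $\nu_0$ be the measure $\mu_0(J)^{-1}\mu_0|_{J\cap E_{S_a}}$, written in the variable $y$. By Lemma \ref{types} and \eqref{fits}, for $x\in J\cap E_{S_a}$ and $0\le u\le1$,
\[
\frac{\mu_0(D_{\rho_a+uw}(x))}{\mu_0(J)}\le\delta^{\sigma_auw-\eps w/2-10\kappa}\le\delta^{w(\sigma_au-3\eps/5)}.
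\]
Add a multiple of Lebesgue measure on $[0,1]$ to $\nu_0$ to make its mass equal to $1$. For small $\delta$, the resulting probability measure is $(\sigma_a,\eps,\Delta)$-Frostman, and $\nu_0$ has a density bounded by $1$ with respect to it.

\textbf{Step 3: linearization.} Let $F(y)=\lambda f(x)$, and let $P_a$ be the operator that sets $y^a=0$. The difference $F-\prod_a(1-P_a)F$ is a sum of real functions, each independent of at least one group. By the fundamental theorem of calculus,
\[
\prod_a(1-P_a)F(y)=\pm\Delta^{-1}\int_{[0,1]^d}T_{(c^1+t_1r_1y^1,\ldots,c^d+t_dr_dy^d)}(y^1,\ldots,y^d)\,dt,
\]
where $T_x$ is the $d$-linear form whose coefficients are the entries of the chosen block of $\cM_f(x)$. The right side equals $\pm\Delta^{-1}T_c(y)+E(y)$, where $E$ and each of its derivatives are $O(\Delta^{-1}\max_ar_a)$ on a fixed neighborhood of the unit cube. This bound is $O(1)$, because $\rho_a>w$.

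Multiply $e(E(y))$ by a smooth cutoff equal to $1$ on the unit cube and expand it in a Fourier series. The sum of the absolute values of the coefficients is $O(1)$, and each exponential is a product of functions of one coordinate.

The integral over the box, divided by the product of the numbers $\mu_0(J)$, is therefore a combination of integrals as in Proposition \ref{multi}, with coefficients whose absolute values have sum $O(1)$. Here $T=\pm T_c$, and the functions $g_a$ absorb the exponentials, the densities from Step 2, and the terms independent of a group. By Step 1 and the choice of $U$, the hypothesis on the minor holds with a constant that does not depend on the box or on $\lambda$. Each of these integrals is thus at most $\Delta^{K/w}=O(\delta^K)$. Summing over the boxes and integrating in the frozen variables completes the proof.
\end{proof}

\begin{remark}
The same argument extends the theorem of \cite{OSS} to nonlinear phases. Suppose that $m=n=1$, $\partial_1\cdots\partial_df(x_0)\ne0$ and $s_1+\cdots+s_d>1$. In Step 1, discard every term with an exceptional coordinate, at a cost of $O(\delta^{\kappa^2})$. In Step 3, use the Cauchy--Schwarz inequality $d$ times and Theorem \ref{oss} in place of Proposition \ref{multi}. This gives the conclusion of Theorem \ref{fourier} with some exponent $K>0$ depending only on $s_1,\ldots,s_d$.
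\end{remark}

\begin{proof}[Proof of Corollary \ref{sets}]
Fix $s$ with $1/d<s<\alpha$, and take $R$ from Theorem \ref{fourier} with $s_1=\cdots=s_d=s$ and $K=2$. By Frostman's lemma, each $A_i$ carries an $s$-Frostman measure. Let $\mu$ be their product.

Some minor of $\cM_f$ of order at least $Rm^{d-2}$ is an analytic function that is not identically zero. The factors of $\mu$ have no atoms, so the zero set of this function is $\mu$-null, by Fubini's theorem and induction on the number of variables. Choose a point $x_0$ in the support of $\mu$ at which the minor does not vanish. Restrict $\mu$ to a small closed box centered at $x_0$ and normalize it.

By Theorem \ref{fourier}, the image of this measure under $f$ has an integrable Fourier transform, and hence a continuous density. The density is positive on some interval. This interval lies in the support of the image measure, which is contained in the compact set $f(A_1,\ldots,A_l)$.
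\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Since all variables range over the same set $A$, we may set some of them equal to each other. We show that this can be done so that Corollary \ref{sets} applies.

Let $Q$ be a form of degree $d$ in $x_1,\ldots,x_l$, and let $\mathbf e_1,\ldots,\mathbf e_l$ be the standard basis of $\RR^l$. For distinct indices $k_1,\ldots,k_d$, let $T(\mathbf e_{k_1},\ldots,\mathbf e_{k_d})$ be the coefficient of $x_{k_1}\cdots x_{k_d}$ in $Q$. Extend $T$ by multilinearity to $d$-tuples of vectors with disjoint supports.

A \emph{configuration} consists of vectors $v^a_c\in\RR^l$, for $a<d$ and $c\in[m]$, and a set $Z\subset[l]$, such that $Z$ and the supports of the vectors are pairwise disjoint. Its matrix is
\[
\mathsf M=\big(T(v^1_{i_1},\ldots,v^{d-1}_{i_{d-1}},\mathbf e_k)\big)_{i\in[m]^{d-1},\ k\in Z}.
\]
The next lemma uses a Schur complement to produce a decomposition of low rank. This idea is due to Cohen and Moshkovitz \cite{CM}.

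\begin{lemma}\label{schur}
If the off-diagonal rank of $Q$ exceeds $(2^{d-1}+d)m^{d-1}$, then there is a configuration whose matrix is square and invertible.
\end{lemma}

\begin{proof}
For $r=0,1,\ldots,m^{d-1}$, we construct a configuration that uses at most $dr$ coordinates and has $|Z|=\operatorname{rank}\mathsf M=r$. For $r=0$ we take all vectors to be zero. Suppose that we have such a configuration with $r<m^{d-1}$. Choose a set $\cI$ of $r$ independent rows and a further row $i\notin\cI$.

Let $k_1,\ldots,k_d$ be distinct unused coordinates. For each $a<d$, replace $v^a_{i_a}$ by $v^a_{i_a}+\xi_a\mathbf e_{k_a}$, and add $k_d$ to $Z$. The rows in $\cI\cup\{i\}$ of the new matrix form a square matrix
\[
\begin{pmatrix}\mathsf A(\xi)&\mathsf B(\xi)\\ \mathsf C(\xi)&\mathsf D(\xi)\end{pmatrix},
\]
whose last row is indexed by $i$ and whose last column is indexed by $k_d$. The matrix $\mathsf A(0)$ is invertible. If the whole matrix is invertible for some $k_1,\ldots,k_d$ and $\xi$, the induction continues.

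Otherwise, for all choices of $k_1,\ldots,k_d$ and all small $\xi$,
\[
\mathsf D(\xi)=\sum_{j\in\cI}\Gamma_j(\xi)\,\mathsf B_j(\xi),\qquad\text{where }\Gamma=\mathsf C\mathsf A^{-1}.
\]
Compare the coefficients of $\xi_1\cdots\xi_{d-1}$. On the left we get $T(\mathbf e_{k_1},\ldots,\mathbf e_{k_d})$. For $S\subset[d-1]$, the coefficient of $\prod_{a\in S}\xi_a$ in $\Gamma_j$ depends only on $(k_a)_{a\in S}$. The coefficient of $\prod_{a\in[d-1]\setminus S}\xi_a$ in $\mathsf B_j$ depends only on the other $k_a$, including $k_d$. The latter coefficient vanishes when $S$ is empty, because $j\ne i$.

Hence, for distinct unused coordinates, $T(\mathbf e_{k_1},\ldots,\mathbf e_{k_d})$ is a sum of at most $2^{d-1}r$ products
\[
G\big((k_a)_{a\in S}\big)\,H\big((k_a)_{a\in[d]\setminus S}\big),\qquad\emptyset\ne S\subset[d-1].
\]
Extend $G$ and $H$ by zero to tuples with a repeated entry. Multiply these products by $x_{k_1}\cdots x_{k_d}/d!$ and sum over all tuples of unused coordinates. The tuples with a repeated entry contribute only monomials divisible by a square. So the part of $Q$ in the unused variables has off-diagonal rank at most $2^{d-1}r$. The rest of $Q$ is a sum of at most $dr$ multiples of used variables. This contradicts the hypothesis.
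\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R_0$ be the constant in Corollary \ref{sets}. Choose $m$ so large that
\[
b=\lfloor(d-2)\log_2m\rfloor+1\quad\text{satisfies}\quad m\ge R_0b^{d-1},
\]
and put $R=(2^{d-1}+d)m^{d-1}+1$. Let $Q$ be the form of degree $d$ in the Taylor expansion of $f$ at $(t,\ldots,t)$. For distinct indices we then have
\[
T(\mathbf e_{k_1},\ldots,\mathbf e_{k_d})=\partial_{k_1}\cdots\partial_{k_d}f(t,\ldots,t).
\]
Take the configuration given by Lemma \ref{schur}.

We first replace its vectors by indicator vectors. Regard $\det\mathsf M$ as a polynomial in the non-zero entries of the $v^a_c$. It is not identically zero, and it has degree at most $m^{d-2}$ in each entry. So we may choose the entries in $\{0,1,\ldots,m^{d-2}\}$ and keep $\mathsf M$ invertible. Expand them in base $2$:
\[
v^a_c=\sum_{\beta=0}^{b-1}2^\beta v^a_{c,\beta},\qquad v^a_{c,\beta}\in\{0,1\}^l.
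\]
By multilinearity, $\mathsf M$ is a linear combination of the $b^{d-1}$ matrices of the configurations $(v^a_{c,\beta_a})$, where $0\le\beta_1,\ldots,\beta_{d-1}<b$. One of them, say $\mathsf M'$, has rank at least
\[
m^{d-1}/b^{d-1}\ge R_0m^{d-2}.
\]

Let $V^a_c\subset[l]$ be the pairwise disjoint supports of the vectors of this configuration. Define a function $F$ by substituting a single variable $y^a_c$ for all the $x_k$ with $k\in V^a_c$. If $V^a_c$ is empty, then $F$ does not depend on $y^a_c$. The remaining variables of $f$, which include those indexed by $Z$, form the $d$-th group.

By the chain rule, $\cM_F(t,\ldots,t)$ contains $\mathsf M'$ as a submatrix. Corollary \ref{sets} shows that $F(A,\ldots,A)$ contains an interval. Since $F(A,\ldots,A)\subset f(A,\ldots,A)$, the theorem follows.
\end{proof}

\section{Proof of Corollary \ref{examples}}

We need one lower bound for the off-diagonal rank.

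\begin{lemma}\label{diagonal}
The form $Q_q=\sum_{k=1}^qx_{k1}\cdots x_{kd}$ has off-diagonal rank at least $q/2^d$.
\end{lemma}

\begin{proof}
Suppose that $Q_q=\sum_{j\le R}G_jH_j+Q'$ as in the definition. Take the component that has degree $1$ in $(x_{1a},\ldots,x_{qa})$ for each $a$. This removes $Q'$ and expresses $Q_q$ as a sum of at most $2^dR$ products of two forms of positive degree. The gradient of $Q_q$ vanishes on the common complex zero set of these forms, which has codimension at most $2^{d+1}R$. On the other hand, the gradient vanishes exactly when, for every $k$, at least two of $x_{k1},\ldots,x_{kd}$ are zero. This set has codimension $2q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
The form in (3) equals $d!\,Q_n$ modulo monomials divisible by a square.

For (1) and (2), note that setting variables equal to zero does not increase the off-diagonal rank. Put $q=\lfloor n/d\rfloor$, and keep only the entries of $X$ that lie on the edges of $q$ disjoint directed cycles of length $d$. The two forms then become $dQ_q$ and $(-1)^{d-1}Q_q$.

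In all three cases, Lemma \ref{diagonal} shows that the off-diagonal rank tends to infinity with $n$, and Theorem \ref{main} applies.
\end{proof}

We close with the limits of these results. The constant $R$ is not explicit, because the list of windows comes from a compactness argument. It also depends on $\alpha-1/d$, so we determine $\alpha(f)$ only in the limit of large rank, and we say nothing new about functions of three variables. Finally, for $d\ge3$ the form $\sum_{k}(x_k+y_k)^d$ has off-diagonal rank $0$. It would be interesting to know whether $\alpha(f)$ tends to $1/d$ for these forms as well.

\end{document}
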